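\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Str}{\mathcal{O}}
\newcommand{\param}{\mathfrak{P}}
\newcommand{\WC}{\mathfrak{WC}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\VA}{\operatorname{V}}
\newcommand{\GK}{\operatorname{GK-dim}}
\newcommand{\md}{\operatorname{-mod}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
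\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title{Wall-crossing functors for quantized symplectic resolutions: perversity from semismallness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
In this paper we give a short proof of Losev's theorem that the wall-crossing functor through a face is a perverse equivalence. We deduce the theorem from a cohomology vanishing result for modules over a quantized symplectic resolution, which in turn comes from semismallness and Gabber's theorem. Slices and restriction functors are not used. The ideals that define the perverse filtrations are given by an explicit formula.
\end{abstract}
\maketitle
\markright{PERVERSITY OF WALL-CROSSING FROM SEMISMALLNESS}

\section{Introduction}
In this paper we reprove a theorem of Losev, \cite[Theorem 3.1]{Perv}, on the wall-crossing (or twisting) functors of Braden, Proudfoot and Webster, \cite[Section 6.4]{BPW}.

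Let $\rho:X\to X^0$ be a conical symplectic resolution of dimension $2n$. Every $\lambda\in H^2(X,\C)$ gives a filtered quantization of $X$, with algebra of global sections $\A_\lambda$. The space $H^2(X,\R)$ is cut into chambers, and a pair of chambers gives a functor $\WC:D^b(\A_{\lambda^1}\md)\to D^b(\A_{\lambda^2}\md)$. Suppose that the chambers are opposite with respect to a common face, and that $\lambda^1$ is Zariski generic in an affine subspace parallel to this face. The theorem says that $\WC$ is then a perverse equivalence. The filtrations come from ideals which, at Weil generic parameters, are the smallest ones whose quotients satisfy a given bound on the Gelfand--Kirillov dimension. In \cite{Perv} this is applied to count finite dimensional irreducible modules over quantized quiver varieties of affine type.

Special cases go back to Bezrukavnikov and Losev, \cite{BL}, and a version for rational Cherednik algebras is in \cite{Cher}. The proof in \cite{Perv} follows \cite{Cher}. It builds quantum slices to the symplectic leaves, restriction functors for Harish-Chandra bimodules and their adjoints. It constructs the ideals leaf by leaf, using \cite{Bern}, and reduces to a result of \cite{BL} on finite dimensional modules over the slice algebras. It also assumes that the slices are conical. Formal conicity of symplectic singularities was recently proved in \cite{XZ}, but we do not need any result of this kind.

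Our proof treats all leaves at once. The inverse of $\WC$ is the tensor product with a complex $\B^\vee$, the derived global sections of a quantized line bundle. By semismallness, $H^i(\B^\vee)$ is supported in codimension at least $2i$. This gives one of the two estimates needed for perversity, and we take powers of the annihilators of these bimodules for our ideals. The opposite estimate is Proposition \ref{Prop:vanish}: if right modules have no higher cohomology, then a left module supported over a Poisson subvariety of codimension $2j$ has no cohomology in degrees below $j$. Its hypothesis holds when the chambers are opposite and the parameter is Weil generic, by Proposition \ref{Prop:opposite}. The rest is formal.

Several ideas are borrowed. Homological duality was first used to study the long wall-crossing functor, on holonomic modules, in \cite[Section 4]{BL}, and the identity (\ref{eq:duality}) also appears in \cite{Perv}. That duality turns bounds on supports into vanishing is familiar from perverse coherent sheaves, \cite{AB}. Testing localization by products of translation bimodules comes from \cite[Section 5.3]{BPW}. The passage from Weil generic to Zariski generic parameters by generic freeness is that of \cite{BL,Cher}. No result of \cite{Perv} is used below, and we do not discuss the part of that paper devoted to Ringel dualities.

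Section \ref{S_prelim} collects standard facts on quantizations and explains how localization behaves in families. In Section \ref{S_perv} we state the theorem, establish the two vanishing results and a criterion for perversity, and then put these together.

\section{Preliminaries}\label{S_prelim}
\subsection{Symplectic resolutions}
Throughout, $\rho:X\to X^0=\operatorname{Spec}\C[X]$ is a conical symplectic resolution in the sense of \cite[Section 2]{BPW}, and $\dim X=2n$. The variety $X^0$ is Gorenstein with rational singularities, \cite{Beauville}. It has finitely many symplectic leaves, so its closed Poisson subvarieties have even dimension, \cite[Theorem 2.3]{Kaledin}. The morphism $\rho$ is semismall, that is, $\dim X\times_{X^0}X=2n$, \cite[Lemma 2.11]{Kaledin}. Hence, for closed $Z\subset X^0$ and $j\geqslant 0$, we have
\begin{align}
&\dim Z\leqslant 2n-2j\ \Longrightarrow\ \dim\rho^{-1}(Z)\leqslant 2n-j,\label{eq:ss1}\\
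&\dim\{x\in X^0\mid \dim\rho^{-1}(x)\geqslant j\}\leqslant 2n-2j.\label{eq:ss2}
\end{align}
We call a sheaf {\it acyclic} if its higher cohomology vanishes. Since $K_X$ is trivial and $\rho$ is birational, nef line bundles on $X$ are acyclic by the Kawamata--Viehweg theorem.

Put $\tilde\param=H^2(X,\C)$, and let $\tilde\param_\Z$ be the lattice of classes of line bundles. A finite rational hyperplane arrangement cuts $H^2(X,\R)$ into closed cones, the {\it chambers}. A {\it generic} element $\theta$, one lying on no hyperplane, determines a resolution $X^\theta$ of $X^0$ together with an identification $H^2(X^\theta,\C)=\tilde\param$, under which the chamber of $\theta$ is the nef cone. See \cite[Section 2.3]{BPW}.

A property holds for a {\it Zariski generic} (resp., {\it Weil generic}) point of an affine subspace $\param\subset\tilde\param$ if it holds outside one (resp., countably many) proper closed subvarieties of $\param$.

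\subsection{Quantizations}
For $\lambda\in\tilde\param$, let $\A^\theta_\lambda$ be the filtered quantization of $X^\theta$ with period $\lambda$, a sheaf in the conical topology. It is acyclic, and the algebra $\A_\lambda=\Gamma(\A^\theta_\lambda)$ is independent of $\theta$ and has $\gr\A_\lambda=\C[X^0]$, \cite[Section 3]{BPW}. Modules over $\A_\lambda$ are assumed finitely generated, and $\VA(N)\subset X^0$ is the associated variety of $N$. For a two-sided ideal $I$, the variety $\VA(\A_\lambda/I)$ is Poisson and its dimension is $\GK\A_\lambda/I$. The functor $\Gamma$ on the category $\Coh(\A^\theta_\lambda)$ of coherent modules has the left adjoint $\Loc=\A^\theta_\lambda\otimes_{\A_\lambda}\bullet$, and $R\Gamma\circ L\Loc\cong\operatorname{id}$.

We use the following standard facts, for left as well as right modules; see \cite[Section 4]{BPW} and \cite[Section 2]{BL}. Here $\M$ is a coherent module with a good filtration and $N$ is an $\A_\lambda$-module. The first four follow from their commutative counterparts by passing to associated graded objects.
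\begin{itemize}
\item[(Q1)] $H^i(X^\theta,\M)$ is finitely generated over $\A_\lambda$, and its associated variety lies in $\Supp H^i(X^\theta,\gr\M)\subset\rho(\Supp\M)$.
\item[(Q2)] The cohomology sheaves of $L\Loc N$ are supported on $\rho^{-1}(\VA(N))$.
\item[(Q3)] $\mathcal{E}xt^p(\M,\A^\theta_\lambda)$ is coherent. Its support lies in $\Supp\M$ and has codimension at least $p$ in $X^\theta$.
\item[(Q4)] $\Ext^r(N,\A_\lambda)=0$ for $r<2n-\dim\VA(N)$, and $R\Hom(\bullet,\A_\lambda)$ is an involutive duality between the bounded derived categories of left and right modules. This is where the Gorenstein property enters.
\item[(Q5)] The irreducible components of $\Supp\M$ are coisotropic (Gabber's theorem, \cite{Gabber}).
\end{itemize}
Note also that a sheaf with a left resolution by acyclic sheaves is acyclic, because the cohomological dimension is finite.

\subsection{Translation bimodules}\label{SS_transl}
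We recall some constructions from \cite[Sections 5.1, 6.3]{BPW}. If $\mu-\lambda\in\tilde\param_\Z$, then the line bundle $\Str(\mu-\lambda)$ quantizes to an $\A^\theta_\mu$-$\A^\theta_\lambda$-bimodule $\A^\theta_{\mu\leftarrow\lambda}$, locally free of rank one on each side. We have $\A^\theta_{\nu\leftarrow\mu}\otimes\A^\theta_{\mu\leftarrow\lambda}\cong\A^\theta_{\nu\leftarrow\lambda}$. So tensoring with $\A^\theta_{\mu\leftarrow\lambda}$ is a support preserving equivalence, and $\A^\theta_{\mu\leftarrow\lambda}$ is dual to $\A^\theta_{\lambda\leftarrow\mu}$. Let $\eta\in\tilde\param_\Z$ be ample. By Serre's theorem applied to $\gr\M$, a coherent left (resp., right) $\A^\theta_\lambda$-module $\M$ is a quotient of a finite direct sum of copies of $\A^\theta_{\lambda\leftarrow\lambda+k\eta}$ (resp., of $\A^\theta_{\lambda-k\eta\leftarrow\lambda}$) for some $k>0$.

All these objects come in families. For an affine subspace $\param\subset\tilde\param$ and $\psi\in\tilde\param_\Z$, we have a noetherian $\C[\param]$-algebra $\A_\param$ with fibers $\A_\lambda$, and a sheaf $\A^\theta_{\param+\psi\leftarrow\param}$ on the deformation of $X^\theta$ over the vector space parallel to $\param$. We compute $R\Gamma(\A^\theta_{\param+\psi\leftarrow\param})$ by a \v{C}ech complex. This is a complex of $\A_{\param+\psi}$-$\A_\param$-bimodules whose cohomology is finitely generated on each side. Its derived fiber at $\lambda\in\param$ is $R\Gamma(\A^\theta_{\lambda+\psi\leftarrow\lambda})$. It is concentrated in degree $0$ if $\psi$ is nef.

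The next lemma is essentially contained in \cite[Section 6.3]{BPW}.

\begin{Lem}\label{Lem:indep}
If $\A^\theta_{\mu\leftarrow\lambda}$ and $\A^{\theta'}_{\mu\leftarrow\lambda}$ are both acyclic, then their bimodules of global sections are isomorphic.
\end{Lem}
\begin{proof}
Put $\psi=\mu-\lambda$, and take a line $\ell\ni\lambda$ of generic direction. The corresponding deformations of $X^\theta$ and $X^{\theta'}$ have affine nonzero fibers. They are identified, together with the quantized line bundles, outside closed subsets of codimension at least $2$. So $T=\Gamma(\A^\theta_{\ell+\psi\leftarrow\ell})$ is the same for $\theta$ and $\theta'$; see \cite[Section 6.3]{BPW} and \cite[Section 5]{BL}. Let $t$ be a coordinate on $\ell$ vanishing at $\lambda$. By the long exact sequence, $t$ is a surjective endomorphism of the noetherian module $H^1(\A^\theta_{\ell+\psi\leftarrow\ell})$. Hence it is injective, and $\Gamma(\A^\theta_{\mu\leftarrow\lambda})=T/Tt$. The same applies to $\theta'$.
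\end{proof}

\begin{Lem}\label{Lem:generic}
A finitely generated left or right $\A_\param$-module becomes free over $\C[\param][f^{-1}]$ after inverting some nonzero $f\in\C[\param]$. Consequently, let $K$ be a bounded above complex with finitely generated cohomology, and fix $i$. Then
$$H^i(K\otimes^L_{\C[\param]}\C_\lambda)=H^i(K)\otimes_{\C[\param]}\C_\lambda$$
for Zariski generic $\lambda$. If the left hand side vanishes for a Zariski dense set of $\lambda$, then it vanishes for Zariski generic $\lambda$.
\end{Lem}
\begin{proof}
Refilter $\A_\param$ by placing $\C[\param]$ in degree $0$. The associated graded algebra is commutative and finitely generated, so the first claim follows from Grothendieck's generic freeness lemma. Apply it to the finitely many nonzero modules $H^k(K)$ with $k\geqslant i$ to get the other claims.
\end{proof}

\subsection{Localization theorems}
{\it Abelian localization} holds for $(\lambda,\theta)$ if $\Gamma$ and $\Loc$ are mutually inverse equivalences. {\it Derived localization} holds if $R\Gamma$ and $L\Loc$ are. In the latter case $\M\cong L\Loc R\Gamma(\M)$ for every coherent $\M$, so adjunction gives an isomorphism of complexes of right modules
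\begin{equation}\label{eq:duality}
R\Hom_{\A_\lambda}(R\Gamma(\M),\A_\lambda)\cong R\Gamma\bigl(R\mathcal{H}om(\M,\A^\theta_\lambda)\bigr).
\end{equation}

\begin{Lem}\label{Lem:abelian}
Abelian localization holds for $(\lambda,\theta)$ if and only if every coherent $\A^\theta_\lambda$-module $\M$ is generated by global sections. In this case derived localization holds as well, and $\A^\theta_{\lambda+\psi\leftarrow\lambda}\otimes\M$ is acyclic for all nef $\psi\in\tilde\param_\Z$, including $\psi=0$.
\end{Lem}
\begin{proof}
The ``only if'' part is clear. Conversely, global generation gives every $\M$ a left resolution by free modules of finite rank. Its translate by $\psi$ has acyclic terms by (Q1), and the acyclicity claim follows. In particular, $\Gamma$ is exact. The adjunction morphisms are isomorphisms on free modules, hence on all modules, both in the abelian and in the derived setting.
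\end{proof}

Now fix $\theta$ and a nef class $\chi\in\tilde\param_\Z$. For $\mu=\lambda+\chi$, set
$$\B_\lambda=\Gamma(\A^\theta_{\mu\leftarrow\lambda}),\qquad \B^\vee_\lambda=R\Gamma(\A^\theta_{\lambda\leftarrow\mu}).$$
By (Q1) and (\ref{eq:ss2}), the cohomology of $\B^\vee_\lambda$ lies in degrees $0,\ldots,n$. Multiplication of sections gives a morphism
$$m_\lambda:\B_\lambda\otimes^L_{\A_\lambda}\B^\vee_\lambda\longrightarrow R\Gamma(\A^\theta_\mu)=\A_\mu.$$
We write $\B_\param,\B^\vee_\param,m_\param$ for the versions with $\lambda$ varying in $\param$.

\begin{Lem}\label{Lem:spread}
Let $\param\subset\tilde\param$ be an affine subspace.
\begin{enumerate}
\item If derived localization holds for $(\lambda,\theta)$ on a Zariski dense subset of $\param$, then $H^0(m_\lambda)$ is surjective for Zariski generic $\lambda\in\param$.
\item If abelian localization holds for $(\lambda,\theta)$ on a Zariski dense subset of $\param$, then it holds for Weil generic $\lambda\in\param$.
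\end{enumerate}
\end{Lem}
\begin{proof}
Under derived localization, $\A^\theta_\lambda\otimes^L_{\A_\lambda}\B^\vee_\lambda\to\A^\theta_{\lambda\leftarrow\mu}$ is an isomorphism. Translating by $\chi$ and applying $R\Gamma$, we see that $m_\lambda$ is an isomorphism. The cone of $m_\lambda$ is the derived fiber of the cone of $m_\param$. The latter is bounded above and has finitely generated cohomology as a complex of right modules: resolve the right module $\B_\param$ by free modules of finite rank. By Lemma \ref{Lem:generic}, the cone of $m_\lambda$ has no $H^0$ for Zariski generic $\lambda$. This proves (1).

For (2), take $\chi=k\eta$ with $\eta$ ample and $k>0$. By Lemmas \ref{Lem:abelian} and \ref{Lem:generic}, $\B^\vee_\lambda$ is concentrated in degree $0$ for Zariski generic $\lambda$. Then (1) gives $1=\sum b_ic_i$, where $b_i,c_i$ are global sections of $\A^\theta_{\mu\leftarrow\lambda}$ and $\A^\theta_{\lambda\leftarrow\mu}$, respectively. The $c_i$ generate the left module $\A^\theta_{\lambda\leftarrow\mu}$, since $x=\sum(xb_i)c_i$ for each local section $x$. For Weil generic $\lambda$ this is true for all $k$ simultaneously. So all coherent modules are generated by global sections, and Lemma \ref{Lem:abelian} applies.
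\end{proof}

\subsection{Wall-crossing functors}\label{SS_WC}
Keep the notation above, and suppose that abelian localization holds for $(\mu,\theta)$. Then $E=\Gamma(\A^\theta_{\mu\leftarrow\lambda}\otimes\bullet)$ is an equivalence $\Coh(\A^\theta_\lambda)\to\A_\mu\md$. We get an adjoint pair of functors between bounded above derived categories,
\begin{align*}
F&=E\circ L\Loc=\B_\lambda\otimes^L_{\A_\lambda}\bullet,\\
G&=R\Gamma\circ E^{-1}=\B^\vee_\lambda\otimes^L_{\A_\mu}\bullet=R\Hom_{\A_\mu}(\B_\lambda,\bullet).
\end{align*}
The unit $\operatorname{id}\to GF$ is an isomorphism, and the counit $FG\to\operatorname{id}$ is induced by $m_\lambda$. If abelian localization also holds for $(\lambda,\theta')$, then $F$ is the {\it wall-crossing functor} $\WC_{\mu\leftarrow\lambda}$ from the chamber of $\theta'$ to that of $\theta$, \cite[Section 6.4]{BPW}.

\begin{Lem}\label{Lem:equiv}
If $H^0(m_\lambda)$ is surjective, then $F,G$ are mutually inverse equivalences of bounded derived categories, and there is a natural isomorphism of $\A_\mu$-modules
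\begin{equation}\label{eq:F_Hom}
H^0(FN)\cong\Hom_{D^b(\A_\lambda\md)}(\B^\vee_\lambda,N).
\end{equation}
\end{Lem}
\begin{proof}
The counit $FG(\A_\mu)\to\A_\mu$ splits, so $\A_\mu$ is a direct summand of an object in the image of $F$. The counit is invertible on such objects. Hence $m_\lambda$ is an isomorphism, and $F,G$ are mutually inverse. Now $H^0(FN)=\Hom(\A_\mu,FN)=\Hom(G\A_\mu,N)$, which is (\ref{eq:F_Hom}). As $\B^\vee_\lambda$ is bounded, this formula shows that $F$ preserves boundedness. So does $G$, because $R\Gamma$ does.
\end{proof}

\section{Perversity of wall-crossing}\label{S_perv}
\subsection{Main result}
Let $\Cat^s=\Cat^s_0\supset\ldots\supset\Cat^s_{n+1}=\{0\}$, $s=1,2$, be abelian categories filtered by Serre subcategories, and write $H_\ell=H^{-\ell}$. Following Chuang and Rouquier, see \cite[Section 2.6]{Rouquier}, we call an equivalence $F:D^b(\Cat^1)\to D^b(\Cat^2)$ {\it perverse} if the following holds for each $j$.
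\begin{itemize}
\item[(P1)] $F$ identifies the complexes having cohomology in $\Cat^1_j$ with those having cohomology in $\Cat^2_j$.
\item[(P2)] If $N\in\Cat^1_j$, then $H_\ell(FN)$ is zero for $\ell<j$ and belongs to $\Cat^2_{j+1}$ for $\ell>j$.
\item[(P3)] $H_j\circ F$ induces an equivalence $\Cat^1_j/\Cat^1_{j+1}\to\Cat^2_j/\Cat^2_{j+1}$.
\end{itemize}

Let $\theta^1,\theta^2$ be generic, with chambers $C^1,C^2$. Assume that these chambers are {\it opposite} with respect to a common face $\Theta$: some segment joining their interiors has its midpoint in the relative interior of $\Theta$. Let $\param^1\subset\tilde\param$ be a translate of $\operatorname{Span}_\C\Theta$, pick $\chi\in C^2\cap\tilde\param_\Z$, and set $\param^2=\param^1+\chi$. For $\lambda\in\param^1$ we write $\lambda^1=\lambda$ and $\lambda^2=\lambda+\chi$.

Let $\Lambda$ be the set of $\lambda\in\param^1$ such that abelian localization holds for both $(\lambda^1,\theta^1)$ and $(\lambda^2,\theta^2)$. The theorem is about Zariski generic points of $\param^1$ that belong to $\Lambda$. So it has content only if $\Lambda$ is Zariski dense, which we assume from now on. In fact this is automatic once $\Lambda\neq\varnothing$, see Remark \ref{Rem:dense}.

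\begin{Thm}\label{Thm:perv}
Suppose that derived localization holds for $(\lambda,\theta^2)$ when $\lambda\in\param^1$ is Weil generic.
\begin{enumerate}
\item There are chains of two-sided ideals
$$\A_{\param^s}=\I^0_{\param^s}\supset\I^1_{\param^s}\supset\ldots\supset\I^{n+1}_{\param^s}=\{0\},\qquad s=1,2,$$
such that, for Weil generic $\lambda$, the image $\I^j_{\lambda^s}$ of $\I^j_{\param^s}$ in $\A_{\lambda^s}$ is the smallest two-sided ideal $I$ with $\GK\A_{\lambda^s}/I<2j$.
\item Fix any chains as in (1). For Zariski generic $\lambda\in\Lambda$, the ideals $\I^j_{\lambda^s}$ are idempotent, and $\WC_{\lambda^2\leftarrow\lambda^1}$ is a perverse equivalence with respect to the Serre subcategories
$\Cat^s_j=(\A_{\lambda^s}/\I^{n+1-j}_{\lambda^s})\md$.
\end{enumerate}
\end{Thm}

This is \cite[Theorem 3.1]{Perv}, without the assumption on slices. The condition $H^1(X^{\theta^2},\Str(\chi))=0$ imposed there is automatic, since $\chi$ is nef. We write $n+1-j$ in the definition of $\Cat^s_j$ to make the filtration decreasing; this is the numbering used in the proof in \cite{Perv}.

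\subsection{A vanishing theorem}
We begin with a geometric observation.

\begin{Lem}\label{Lem:coiso}
Let $Z\subset X^0$ be a closed Poisson subvariety with $\dim Z\leqslant 2n-2j$. If $Y\subset\rho^{-1}(Z)$ is an irreducible closed coisotropic subvariety of $X$, then $\dim\rho(Y)\leqslant\dim Y-j$.
\end{Lem}
\begin{proof}
Call a closed subvariety of $X$ {\it stable} if its ideal is preserved by the Hamiltonian vector fields $\xi_f$ for all $f\in\C[X^0]$. Intersections, irreducible components and singular loci of stable subvarieties are stable, \cite{Seidenberg}. Let $W$ be the smallest stable subvariety containing $Y$. By minimality, $W$ is irreducible and $Y$ is not contained in its singular locus. Since $\rho^{-1}(Z)$ is stable, it contains $W$, so $\operatorname{codim}W\geqslant j$ by (\ref{eq:ss1}).

For a general point $y\in Y$, let $L$ be the skew-orthogonal complement of $T_yW$ in $T_yX$. Then $\dim L\geqslant j$ and $L\subset(T_yY)^\perp\subset T_yY$. Every $\xi_f$ is tangent to $W$, so $d_y(f\circ\rho)$ vanishes on $L$ for all $f$. Thus the differential of $\rho|_Y$ at $y$ has rank at most $\dim Y-j$.
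\end{proof}

\begin{Prop}\label{Prop:vanish}
Suppose that derived localization holds for $(\lambda,\theta)$ and that all coherent right $\A^\theta_\lambda$-modules are acyclic. Let $Z$ be as in Lemma \ref{Lem:coiso}. If a coherent left $\A^\theta_\lambda$-module $\M$ is supported on $\rho^{-1}(Z)$, then $H^i(X^\theta,\M)=0$ for $i<j$.
\end{Prop}
\begin{proof}
Put $K=R\Hom_{\A_\lambda}(R\Gamma(\M),\A_\lambda)$ and $\mathcal{E}^p=\mathcal{E}xt^p(\M,\A^\theta_\lambda)$. The right modules $\mathcal{E}^p$ are acyclic, so (\ref{eq:duality}) gives $H^p(K)=\Gamma(\mathcal{E}^p)$. By (Q3) and (Q5), each component of $\Supp\mathcal{E}^p$ is coisotropic, lies in $\rho^{-1}(Z)$ and has dimension at most $2n-p$. Lemma \ref{Lem:coiso} and (Q1) now show that
$$\dim\VA(H^p(K))\leqslant 2n-p-j.$$
By (Q4), we have a spectral sequence
$$\Ext^r_{\A_\lambda^{opp}}(H^p(K),\A_\lambda)\Longrightarrow H^{r-p}(X^\theta,\M),$$
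whose terms vanish for $r<p+j$. The proposition follows.
\end{proof}

\subsection{Opposite chambers}
Next we find parameters to which Proposition \ref{Prop:vanish} applies. Since $C^1,C^2$ are rational and opposite with respect to $\Theta$, there are integral classes $\eta^s$ in the interior of $C^s$ such that
$$\gamma:=\eta^1+\eta^2\in\operatorname{Span}_\C\Theta.$$
This is the only use we make of the relative position of the chambers.

\begin{Prop}\label{Prop:opposite}
Suppose that abelian localization holds for $(\lambda-k\gamma,\theta^1)$ for all $k\geqslant 0$, and that derived localization holds for $(\lambda,\theta^2)$. Then all coherent right $\A^{\theta^2}_\lambda$-modules are acyclic.
\end{Prop}
\begin{proof}
By Section \ref{SS_transl}, such a module has a left resolution by finite direct sums of modules $\A^{\theta^2}_{\nu\leftarrow\lambda}$ with $\nu=\lambda-k\eta^2$, $k>0$. So it is enough to show that $\A^{\theta^2}_{\nu\leftarrow\lambda}$ is acyclic.

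Consider the left modules $\A^{\theta^s}_{\lambda\leftarrow\nu}$. They are acyclic: for $s=1$ by Lemma \ref{Lem:abelian}, and for $s=2$ because $\lambda-\nu$ is ample on $X^{\theta^2}$. By Lemma \ref{Lem:indep}, they have the same global sections, say $T$. Derived localization holds at $\lambda$ for both $\theta^1$ and $\theta^2$, so (\ref{eq:duality}) yields
$$H^i(X^{\theta^2},\A^{\theta^2}_{\nu\leftarrow\lambda})\cong\Ext^i_{\A_\lambda}(T,\A_\lambda)\cong H^i(X^{\theta^1},\A^{\theta^1}_{\nu\leftarrow\lambda}).$$
But $\nu=(\lambda-k\gamma)+k\eta^1$. Hence $\A^{\theta^1}_{\nu\leftarrow\lambda}$ is the translate of a coherent left $\A^{\theta^1}_{\lambda-k\gamma}$-module by the ample class $k\eta^1$. It is acyclic by Lemma \ref{Lem:abelian}.
\end{proof}

\subsection{A criterion for perversity}\label{SS_criterion}
This subsection is pure homological algebra. Suppose that we are in the situation of Lemma \ref{Lem:equiv}, and abbreviate $\A_1=\A_\lambda$, $\A_2=\A_\mu$, $\B=\B_\lambda$, $\B^\vee=\B^\vee_\lambda$. Let $\{0\}=\J^0_s\subset\ldots\subset\J^{n+1}_s=\A_s$, $s=1,2$, be two-sided ideals with the following property.
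\begin{itemize}
\item[(A)] $\J^j_1$ (resp., $\J^j_2$) is contained in the $(n+1)$st power of the left (resp., right) annihilator of $\bigoplus_{k\geqslant j}H^k(\B^\vee)$.
\end{itemize}
We use the standard notation $D^{\leqslant j},D^{\geqslant j}$ inside bounded derived categories.

\begin{Lem}\label{Lem:formal}
Let $I_s\subset\A_s$ be two-sided ideals, and let $0\leqslant j\leqslant n+1$.
\begin{enumerate}
\item If $M\in D^{\leqslant -j}(\A_2\md)$, then $\J^j_1H^0(GM)=0$.
\item If $N\in D^{\geqslant j}(\A_1\md)$, then $\J^j_2H^0(FN)=0$.
\item $F$ maps $(\A_1/I_1)\md$ into $D^{\leqslant -j}$ if and only if $\Tor^{\A_1}_i(\B,\A_1/I_1)=0$ for $i<j$.
\item $G$ maps $(\A_2/I_2)\md$ into $D^{\geqslant j}$ if and only if $\Tor^{\A_2}_i(\A_2/I_2,\B)=0$ for $i<j$.
\end{enumerate}
\end{Lem}
\begin{proof}
Filter $\B^\vee$ by its truncations. Then $H^0(GM)$ acquires a filtration with $n+1$ steps, whose quotients are subquotients of the modules $H^{-k}(H^k(\B^\vee)\otimes^L_{\A_2}M)$, $0\leqslant k\leqslant n$. These modules vanish for $k<j$, so (A) implies (1). For (2), use (\ref{eq:F_Hom}) in the same way, noting that $\Hom(H^k(\B^\vee)[-k],N)=0$ for $k<j$.

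For an $\A_1/I_1$-module $N$ and an $\A_2/I_2$-module $M$, we have
\begin{align*}
FN&=(\B\otimes^L_{\A_1}\A_1/I_1)\otimes^L_{\A_1/I_1}N,\\
GM&=R\Hom_{\A_2/I_2}(\A_2/I_2\otimes^L_{\A_2}\B,M).
\end{align*}
This gives the ``if'' parts of (3) and (4). For the converses, take $N=\A_1/I_1$, and take for $M$ the first nonzero module $\Tor_i^{\A_2}(\A_2/I_2,\B)$; then $H^i(GM)=\Hom(M,M)\neq0$.
\end{proof}

\begin{Prop}\label{Prop:criterion}
Assume that (A) holds and that
\begin{equation}\label{eq:Tor}
\Tor^{\A_1}_i(\B,\A_1/\J^j_1)=0=\Tor^{\A_2}_i(\A_2/\J^j_2,\B)\quad\text{for all }i<j.
\end{equation}
Then the ideals $\J^j_s$ are idempotent, and $F$ is perverse with respect to the subcategories $\Cat^s_j=(\A_s/\J^j_s)\md$.
\end{Prop}
\begin{proof}
Since $F$ and $G$ are mutually inverse, Lemma \ref{Lem:formal} gives
\begin{align*}
\Cat^1_j&=\{N\in\A_1\md\mid FN\in D^{\leqslant -j}\},\\
\Cat^2_j&=\{M\in\A_2\md\mid GM\in D^{\geqslant j}\}.
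\end{align*}
Here the inclusions $\subset$ come from (3),(4), and the inclusions $\supset$ from (1),(2). The right hand sides are closed under extensions. So the $\Cat^s_j$ are Serre subcategories, and the $\J^j_s$ are idempotent.

Apply (1),(2) to shifts of arbitrary modules $M,N$. We get $H^\ell(GM)\in\Cat^1_\ell$ and $H_\ell(FN)\in\Cat^2_\ell$, where $\Cat^s_\ell=\{0\}$ for $\ell>n$. Together with the description of $\Cat^s_j$, this proves (P2) and its analog for $G$. These two statements imply (P1).

They also show that $\Phi=H_j\circ F$ and $\Psi=H^j\circ G$ induce exact functors between $\Cat^1_j/\Cat^1_{j+1}$ and $\Cat^2_j/\Cat^2_{j+1}$. For $N\in\Cat^1_j$, the cone of $FN\to\Phi(N)[j]$ has cohomology in $\Cat^2_{j+1}$. Applying $G$ and using (P1), we get a natural map $N\to\Psi\Phi(N)$ with kernel and cokernel in $\Cat^1_{j+1}$. Likewise, for $M\in\Cat^2_j$, the morphism $\Psi(M)[-j]\to GM$ gives a natural map $\Phi\Psi(M)\to M$ with kernel and cokernel in $\Cat^2_{j+1}$. This proves (P3).
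\end{proof}

\subsection{Proof of Theorem \ref{Thm:perv}}
We use the notation of Section \ref{SS_WC} with $\theta=\theta^2$. Thus $F=\WC_{\lambda^2\leftarrow\lambda^1}$ for $\lambda\in\Lambda$.

{\it Step 1: the ideals}. For $1\leqslant j\leqslant n+1$, put $\mathcal{H}^j=\bigoplus_{k=j}^nH^k(\B^\vee_{\param^1})$. Let $\mathfrak{a}^j_1\subset\A_{\param^1}$ and $\mathfrak{a}^j_2\subset\A_{\param^2}$ be its left and right annihilators, and define
\begin{equation}\label{eq:ideals}
\I^{n+1-j}_{\param^s}:=(\mathfrak{a}^j_s)^{n+1},\qquad \I^{n+1}_{\param^s}:=\{0\}.
\end{equation}
Once $\lambda$ is chosen, we write $\J^j_s$ for $\I^{n+1-j}_{\lambda^s}$. We claim that, for Zariski generic $\lambda$, these ideals satisfy (A) and
\begin{equation}\label{eq:small}
\GK\A_{\lambda^s}/\J^j_s\leqslant 2n-2j.
\end{equation}

Both claims are trivial for $j=0$. For $j>0$, Lemma \ref{Lem:generic} shows that the fiber of $\mathcal{H}^j$ at $\lambda$ is $\bigoplus_{k\geqslant j}H^k(\B^\vee_\lambda)$, which gives (A). By (Q1), the associated variety of this fiber, taken on either side, lies in $\bigcup_{k\geqslant j}\Supp R^k\rho_*\Str(-\chi)$. So its dimension is at most $2n-2j$ by (\ref{eq:ss2}). Choose generators $h_1,\ldots,h_r$ of $\mathcal{H}^j$ as a right module. The map $a\mapsto(ah_1,\ldots,ah_r)$ embeds $\A_{\param^1}/\mathfrak{a}^j_1$ into the left module $(\mathcal{H}^j)^{\oplus r}$. Its cokernel is generically free over $\C[\param^1]$, so the map remains injective on Zariski generic fibers. Raising an ideal to a power does not change the associated variety of the quotient. This proves (\ref{eq:small}) for $s=1$, and the case $s=2$ is symmetric.

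{\it Step 2: Weil generic parameters}. Let $\lambda\in\param^1$ be Weil generic. Translation by $\gamma$ preserves $\param^1$. So, by Lemma \ref{Lem:spread}(2), abelian localization holds for $(\lambda^2,\theta^2)$ and for all $(\lambda-k\gamma,\theta^1)$, $k\geqslant0$. By Lemmas \ref{Lem:spread}(1) and \ref{Lem:equiv}, we are in the situation of Section \ref{SS_criterion}. By Proposition \ref{Prop:opposite}, we may apply Proposition \ref{Prop:vanish} to $(\lambda,\theta^2)$.

Let $I\subset\A_{\lambda^s}$ be any two-sided ideal with $\GK\A_{\lambda^s}/I\leqslant 2n-2j$, and put $Z=\VA(\A_{\lambda^s}/I)$.

Suppose that $s=2$, and let $M$ be an $\A_{\lambda^2}/I$-module. The sheaf $E^{-1}M$ is supported on $\rho^{-1}(Z)$ by (Q2). So $GM=R\Gamma(E^{-1}M)\in D^{\geqslant j}$ by Proposition \ref{Prop:vanish}.

Suppose that $s=1$, and let $N$ be a nonzero $\A_{\lambda^1}/I$-module. Let $\M=H^{-i}(L\Loc N)$ be the top nonzero cohomology sheaf of $L\Loc N$. It is supported on $\rho^{-1}(Z)$, so $R\Gamma(\M)\in D^{\geqslant j}$. The nonzero morphism $L\Loc N\to\M[i]$ gives, by adjunction, a nonzero morphism $N\to R\Gamma(\M)[i]$. This forces $i\geqslant j$. Thus $FN\in D^{\leqslant -j}$.

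We draw two conclusions. First, apply Lemma \ref{Lem:formal}(1) to $F(\A_{\lambda^1}/I)$ if $s=1$, and Lemma \ref{Lem:formal}(2) to $G(\A_{\lambda^2}/I)$ if $s=2$. We see that $\J^j_s$ annihilates $\A_{\lambda^s}/I$, that is, $\J^j_s\subset I$. In view of (\ref{eq:small}), $\J^j_s$ is the smallest ideal whose quotient has Gelfand--Kirillov dimension at most $2n-2j$. These dimensions are even, so part (1) of the theorem is proved. Second, take $I=\J^j_s$. Then Lemma \ref{Lem:formal}(3),(4) gives (\ref{eq:Tor}).

{\it Step 3: Zariski generic parameters}. Consider the complexes
$$\B_{\param^1}\otimes^L_{\A_{\param^1}}\A_{\param^1}/\I^{n+1-j}_{\param^1},\qquad \A_{\param^2}/\I^{n+1-j}_{\param^2}\otimes^L_{\A_{\param^2}}\B_{\param^1}$$
of right and of left modules, respectively. They are bounded above and have finitely generated cohomology, as one sees by resolving $\B_{\param^1}$. The quotient algebras in them are generically free over the parameter space, so their derived fibers at a Zariski generic $\lambda$ compute the Tor's in (\ref{eq:Tor}). There are finitely many conditions in (\ref{eq:Tor}), and they hold on a Zariski dense set by Step 2. By Lemma \ref{Lem:generic}, they hold for Zariski generic $\lambda$. For such $\lambda$ we also have (A) by Step 1, and $H^0(m_\lambda)$ is surjective by Lemma \ref{Lem:spread}(1). If moreover $\lambda\in\Lambda$, then Lemma \ref{Lem:equiv} and Proposition \ref{Prop:criterion} prove part (2) for the chains (\ref{eq:ideals}).

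Finally, suppose that two ideals $\I,\I'\subset\A_{\param^s}$ have the same image in Weil generic fibers. Lemma \ref{Lem:generic}, applied to $\A_{\param^s}/(\I+\I')$, $(\I+\I')/\I$ and $(\I+\I')/\I'$, shows that they have the same image in Zariski generic fibers. So part (2) holds for all chains as in (1). \qed

\begin{Rem}\label{Rem:dense}
Let us explain why $\Lambda$ is Zariski dense as soon as it is nonempty; this was not used above. Suppose that abelian localization holds for $(\lambda,\theta)$. Let $\ell$ be any line through $\lambda$, let $\eta$ be ample, and let $k>0$. As in Lemma \ref{Lem:indep}, the sections $b_i,c_i$ from the proof of Lemma \ref{Lem:spread}(2) lift to the families over $\ell$. So the quotient of $\A_{\ell+k\eta}$ by the ideal spanned by the products of such sections has zero fiber at $\lambda+k\eta$. The set of parameters where a Harish-Chandra bimodule has nonzero fiber is Zariski closed, \cite[Proposition 2.6]{CatO}, so here it is finite. Arguing as in Lemma \ref{Lem:spread}(2), we conclude that abelian localization holds at all but countably many points of $\ell$. Hence $\Lambda$ is dense in every line of $\param^1$ that meets it.
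\end{Rem}

\begin{thebibliography}{BPW}
\bibitem[AB]{AB} D. Arinkin, R. Bezrukavnikov, {\it Perverse coherent sheaves}. Mosc. Math. J. 10 (2010), 3--29.
\bibitem[Be]{Beauville} A. Beauville, {\it Symplectic singularities}. Invent. Math. 139 (2000), 541--549.
\bibitem[BL]{BL} R. Bezrukavnikov, I. Losev, {\it Etingof's conjecture for quantized quiver varieties}. Invent. Math. 223 (2021). arXiv:1309.1716.
\bibitem[BPW]{BPW} T. Braden, N. Proudfoot, B. Webster, {\it Quantizations of conical symplectic resolutions I: local and global structure}. Ast\'erisque 384 (2016). arXiv:1208.3863.
\bibitem[G]{Gabber} O. Gabber, {\it The integrability of the characteristic variety}. Amer. J. Math. 103 (1981), 445--468.
\bibitem[K]{Kaledin} D. Kaledin, {\it Symplectic singularities from the Poisson point of view}. J. Reine Angew. Math. 600 (2006), 135--156.
\bibitem[L1]{Cher} I. Losev, {\it Derived equivalences for Rational Cherednik algebras}. Duke Math. J. 166 (2017). arXiv:1406.7502.
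\bibitem[L2]{Bern} I. Losev, {\it Bernstein inequality and holonomic modules}. Adv. Math. 308 (2017). arXiv:1501.01260.
\bibitem[L3]{CatO} I. Losev, {\it On categories $\mathcal{O}$ for quantized symplectic resolutions}. Compos. Math. 153 (2017). arXiv:1502.00595.
\bibitem[L4]{Perv} I. Losev, {\it Wall-crossing functors for quantized symplectic resolutions: perversity and partial Ringel dualities}. arXiv:1604.06678.
\bibitem[R]{Rouquier} R. Rouquier, {\it Derived equivalences and finite dimensional algebras}. Proceedings of the ICM, Madrid, 2006.
\bibitem[S]{Seidenberg} A. Seidenberg, {\it Differential ideals in rings of finitely generated type}. Amer. J. Math. 89 (1967), 22--42.
\bibitem[XZG]{XZ} C. Xu, Z. Zhuang, H. Guenancia, {\it Stable degeneration, non-degenerate forms, and Kaledin's conjecture}. arXiv:2606.02401.
\end{thebibliography}
\end{document}
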